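\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Pu}{\overline{\mathbb P}}
\newcommand{\Pl}{\underline{\mathbb P}}
\newcommand{\eps}{\epsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\sE}{\mathsf E}

\title{Kramers' type laws for the first contact between interacting flocks\\ of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when and where several mean-field flocks first touch as the noise vanishes. The individuals follow first-order or second-order dynamics, such as self-stabilizing diffusions or stochastic Cucker--Smale models. The forces need not be gradients, the flocks may act on each other, and an individual may see any finite number of wells. The flocks are infinite or grow at an arbitrary speed, and the contact may be made by any of exponentially many members. Up to an explicit time scale, below which the flocks are shown to stay together, we obtain the exact exponential rate of the contact-time and identify the contact-location. The rate is given by a min--max formula with one constraint per time scale. It has phase transitions in the population size, and it accounts for stragglers that wait in secondary wells.
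\end{abstract}

\noindent{\bf Key words:} Noise-induced collisions; Cucker--Smale model; McKean--Vlasov diffusions; Freidlin--Wentzell theory.

\noindent{\bf 2020 AMS subject classifications:} Primary: 60F10, 60H10. Secondary: 60J60, 60K35.

\section{Introduction}

\subsection{Setting}

We consider $m\ge1$ flocks. The state $z$ of an individual lies in a space $\sE$ of one of two kinds. For first-order dynamics, $z=q\in\R^d$, and we set $b^0=0$ and $\Sigma={\rm Id}$. For second-order dynamics, $z=(q,v)\in\R^d\times\R^d$, and we set $b^0(q,v)=(v,0)$ and $\Sigma u=(0,u)$. The $i$-th member of the $k$-th flock solves
\begin{equation}\label{sys}
dZ^{k,i}_t=b^0(Z^{k,i}_t)\,dt+\Sigma\Big(f_k(Z_t^{k,i})\,dt+\sum_{l=1}^m\int K_{kl}(Z^{k,i}_t,z')\,\mu^l_t(dz')\,dt+\sigma\,dB^{k,i}_t\Big),
\end{equation}
where the $B^{k,i}$ are independent $\R^d$-Brownian motions. In the \emph{particle system}, $\mu^l_t$ is the empirical measure of the $N_l$ members of flock $l$. In the \emph{McKean--Vlasov system}, for which we write $N_l=\infty$, it is the law of a reference member $Z^{l,0}_t$.

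The guiding example is the Cucker--Smale model \cite{CS} with confinement and friction:
\begin{equation}\label{CS}
dq=v\,dt,\qquad dv=\Big(-\nabla V_k(q)-\gamma v+\int\big[\psi(q-q')(v'-v)-\nabla F(q-q')\big]\mu^k_t(dq',dv')\Big)dt+\sigma\,dB.
\end{equation}

We watch the first $n_k\le N_k$ members of each flock. For $\cC\subset\sE^m$, the \emph{first contact-time} is
\[
\tau_\cC:=\inf\big\{t\ge0:\ (Z_t^{1,i_1},\dots,Z_t^{m,i_m})\in\cC\ \text{ for some }1\le i_k\le n_k\big\}.
\]
Collisions correspond to $\cC_\varrho=\{|q_k-q_l|\le2\varrho\text{ for all }k,l\}$. The choice $n_k=1$ gives the collision of tagged individuals, and $n_k=N_k$ gives the first time the flocks touch. The case $m=1$ is the exit problem. We put $\eps:=\sigma^2/2$ and work along any sequence $\sigma\to0$ such that
\[
\min_kN_k\to\infty,\qquad \eps\log n_k\to\nu_k\in[0,\infty).
\]
No relation between $N_k$ and $\sigma$ is imposed.

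Each flock has a \emph{home} $a_k\in\sE$. The \emph{frozen fields} and the distance from home are
\[
b_k(z):=b^0(z)+\Sigma\Big(f_k(z)+\sum_lK_{kl}(z,a_l)\Big),\qquad W_t:=\sum_k\int|z-a_k|\,\mu_t^k(dz).
\]
Our assumptions are as follows, with $c,C$ denoting positive constants.

\smallskip\noindent
$(\mathbf A)$-$(i)$ $f_k$ and $K_{kl}$ are of class $C^1$, and $|K_{kl}(z,z')-K_{kl}(z,a_l)|\le C(1+|z|)|z'-a_l|$.

\smallskip\noindent
$(\mathbf A)$-$(ii)$ There are $C^2$ functions $\cU_k\ge c(1+|z|^2)$ such that $b_k\cdot\nabla\cU_k\le C-c\,\cU_k$, $|\Sigma^\top\nabla\cU_k|^2\le C\cU_k$, and $\Sigma^\top\nabla^2\cU_k\Sigma$ is bounded.

\smallskip\noindent
$(\mathbf A)$-$(iii)$ $b_k$ has finitely many zeros, and every solution of $\dot z=b_k(z)$ converges to one of them.

\smallskip\noindent
$(\mathbf A)$-$(iv)$ The homes are linearly stable. That is, $b_k(a_k)=0$, and the matrices $A_k:=Db_k(a_k)$ and the block matrix $(A_k\delta_{kl}+\Lambda_{kl})_{k,l}$, where $\Lambda_{kl}:=\Sigma D_{z'}K_{kl}(a_k,a_l)$, have their eigenvalues in $\{{\rm Re}<0\}$.

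\smallskip\noindent
$(\mathbf A)$-$(v)$ $W_0\to0$, the integrals $\int\cU_k\,d\mu_0^k$ are bounded, and $\max_{k,\,1\le i\le n_k}|Z_0^{k,i}-a_k|\to0$. All starting points are deterministic, except those of the reference members.

\smallskip\noindent
In the McKean--Vlasov case we consider any solution for which $t\mapsto\int\cU_k\,d\mu^k_t$ is locally bounded. Section~\ref{sec:ex} checks these assumptions for \eqref{CS}.

\subsection{First contact-times viewed at all time scales}

The exit problem for self-stabilizing diffusions was solved in convex landscapes by Herrmann, Imkeller and Peithmann \cite{HIP}; see also \cite{Tu}, and \cite{CDMTT} for contractive kinetic models. Aleksian and Tugaut \cite{AT} removed convexity for the exit from a domain of attraction. They list degenerate noise, particle systems and the crossing of saddle points among the remaining questions. Aleksian and Villeneuve \cite{AV} allow non-gradient elliptic models, under a bound on the interaction. Monmarch\'e \cite{Mo} studies the different regime where $N\to\infty$ at fixed noise.

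Collisions were introduced by Jabir and Tugaut \cite{JT22}, who returned to them in \cite{JT26}. The paper \cite{JT22} treats one tagged pair of first-order gradient diffusions. It assumes \emph{synchronization}, which makes the frozen potentials convex. It names collisions between Cucker--Smale swarms as its original aim, and it leaves open that problem, the removal of synchronization and multiple collisions. For Cucker--Smale dynamics, the closest result is due to Ahni, Jabir and Tugaut \cite{AJT}. It concerns the exit of a fixed number of particles from an energy level set, under quadratic confinement.

Two effects are absent from these works. First, a large flock always has some members far from home, as in the fastest first passage of independent particles \cite{MN}. Second, such a member can wait in a secondary well for another one to arrive. We now define the objects that describe both effects. We fix a flock and drop the index $k$.

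\paragraph{Wells.} The quasi-potential of the frozen field is
\[
Q(z,z'):=\inf\Big\{\frac14\int_0^t|u_s|^2ds:\ t\ge0,\ \dot\varphi=b(\varphi)+\Sigma u,\ \varphi_0=z,\ \varphi_t=z'\Big\}.
\]
It satisfies the triangle inequality, so the relation $Q(x,y)=0$ is transitive on the zeros of $b$. We choose one zero in each terminal class of this relation and call it a \emph{well}. Let $L$ be the set of wells. Then $Q>0$ between distinct wells, and every zero of $b$ leads to a well at no cost. The home $a$ is a well, by Lemma~\ref{lem:Q}.

\paragraph{Lifetimes.} We remove the wells one at a time, starting from $L_0=L$, $Q^0=Q$ and $\theta_0=0$. As long as $L_{r-1}$ has at least two elements, let
\[
\theta_r:=\min\{Q^{r-1}(x,y):\ x\neq y\in L_{r-1}\}.
\]
Let $x_r$ be a well $x$ attaining this minimum. We take $x_r=a$ whenever this is possible and break other ties arbitrarily. Put $L_r=L_{r-1}\setminus\{x_r\}$ and, for $x\ne y\in L_r$,
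\[
Q^r(x,y):=\min\big\{Q^{r-1}(x,y),\ Q^{r-1}(x,x_r)+Q^{r-1}(x_r,y)-\theta_r\big\}.
\]
Then $0<\theta_1\le\theta_2\le\cdots$. The \emph{lifetime} of $x_r$ is $\theta(x_r):=\theta_r$, and the last well has lifetime $\theta_{|L|}:=\infty$. This is a version of the Freidlin--Wentzell hierarchy \cite[Chapter 6]{FW}, in the spirit of the reductions of Markov chains in \cite{Sc,BL}. For $\theta_r<s\le\theta_{r+1}$ we write
\[
L(s):=L_r=\{x:\theta(x)\ge s\},\qquad Q^{[s]}:=Q^r.
\]
Note that $Q^{[s]}\ge s$.

\begin{defn}
A \emph{route} to $z\in\sE$ consists of wells $y_0=a,y_1,\dots,y_p$, with $p\ge0$, and of \emph{durations} $s_1\ge\dots\ge s_p>0$, such that $y_{l-1}$ and $y_l$ are distinct elements of $L(s_l)$. Its \emph{profile} is
\[
\Gamma(s):=\sum_{l:\,s_l\ge s}\big(Q^{[s_l]}(y_{l-1},y_l)-s_l\big)+\mathbf 1_{\{s=0\}}\,Q(y_p,z),\qquad s\ge0.
\]
Given one route for each flock, to $z_1,\dots,z_m$ respectively, their \emph{value} is
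\begin{equation}\label{value}
\max_s\Big\{s+\sum_{k=1}^m\big(\Gamma_k(s)-\nu_k\big)_+\Big\},
\end{equation}
where $s$ ranges over $0$ and the durations of the $m$ routes. The \emph{contact-cost} $\cH(z_1,\dots,z_m)$ is the infimum of this value over all routes. We set $\cH(\cC):=\inf_\cC\cH$. The \emph{cohesion exponent} is $\Theta:=\min_k\theta_k(a_k)\in(0,\infty]$.
\end{defn}

Here is how to read \eqref{value}. An individual following a route waits at $y_l$ for a time $e^{s_l/\eps}$. At a given moment, some watched member of flock $k$ has completed the moves of duration at least $s$ with probability about $e^{-(\Gamma_k(s)-\nu_k)_+/\eps}$. This situation is renewed only once every $e^{s/\eps}$ units of time. Each scale $s$ therefore gives a lower bound on the contact-time, much as each level gives a constraint in Derrida's generalized random energy model \cite{De}.

\subsection{Main results}

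\begin{thm}\label{thm:1}
Assume $(\mathbf A)$. For both the particle system and the McKean--Vlasov system, the following holds as $\sigma\to0$.
\begin{itemize}
\item[$(a)$] If $h<\Theta$, then $\sup_{t\le e^{h/\eps}}W_t\to0$ in probability.
\item[$(b)$] If $D\subset\sE^m$ is closed and $0<h<\min(\cH(D),\Theta)$, then $\PP\{\tau_D\le e^{h/\eps}\}\to0$.
\item[$(c)$] If $O\subset\sE^m$ is open and $\cH(O)<\min(h,\Theta)$, then $\PP\{\tau_O\le e^{h/\eps}\}\to1$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:2}
Assume $(\mathbf A)$. Let $\cC$ be the closure of an open set, and suppose that $0<\cH(\cC)<\Theta$. Then, for any $\delta>0$,
\[
\lim_{\sigma\to0}\PP\Big\{\exp\Big[\frac2{\sigma^2}\big(\cH(\cC)-\delta\big)\Big]<\tau_\cC<\exp\Big[\frac2{\sigma^2}\big(\cH(\cC)+\delta\big)\Big]\Big\}=1.
\]
Moreover, with probability tending to one, every watched $m$-tuple lying in $\cC$ at time $\tau_\cC$ is within distance $\delta$ of the set of minimizers of $\cH$ on $\cC$.
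\end{thm}

The function $\cH$ is continuous and tends to infinity at infinity. Hence $\cH(\cC_\varrho)\to\cH(\cC_0)$ as $\varrho\to0$, and Theorem~\ref{thm:2} also gives the law of point collisions in the iterated limit used in \cite{JT22}.

\begin{rem}\label{rem:one}
If the home is the only well of each flock, then $\Theta=\infty$ and
\[
\cH(z_1,\dots,z_m)=\sum_k\big(Q_k(a_k,z_k)-\nu_k\big)_+.
\]
For $\nu_k=0$ and synchronized gradient diffusions, this is the cost found in \cite{JT22} for $m=2$ and predicted there for $m>2$. We also have $\Theta=\infty$, with any number of wells, for reversible frozen dynamics whose home is the unique global minimum (Section~\ref{sec:ex}).
\end{rem}

\begin{rem}
Since the sequences $N_k$ are arbitrary, the law is uniform in the population size. For instance, take $n_k=1$ and let all individuals start at home. For each $\delta$, there are then $N_0$ and $\sigma_0$ such that the probability in Theorem~\ref{thm:2} exceeds $1-\delta$ whenever $\min_kN_k\ge N_0$ and $\sigma\le\sigma_0$.
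\end{rem}

\subsection{Organization of the paper}

Section~\ref{sec:one} studies frozen individuals whose drift is perturbed by an arbitrary small adapted term. Treating the mean field as such a perturbation is an idea from \cite{AT,AV}. We need it on all exponential time scales, and for many individuals at once. Section~\ref{sec:coh} shows that the actual mean field is a perturbation of this kind. Section~\ref{sec:contact} completes the proofs of the theorems. Section~\ref{sec:ex} treats Cucker--Smale flocks and the one-dimensional double well.

\subsection{Discussion on some extensions}

Beyond the time $e^{\Theta/\eps}$, a macroscopic part of a flock may leave its home and change the landscape. When $\cH(\cC)\ge\Theta$ we therefore obtain only the lower bound $(b)$. We do not compute prefactors or mean contact-times. We do not treat collision radii that are exponentially small in $1/\sigma^2$, nor flocks without a stable home, such as the Cucker--Smale model with neither friction nor confinement.

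\section{On perturbed frozen individuals}\label{sec:one}

We write $p\lesssim e^{-c/\eps}$ if $\limsup\eps\log p\le-c$, and $p\gtrsim e^{-c/\eps}$ if $\liminf\eps\log p\ge-c$. In particular, $p\gtrsim1$ means that $p$ is not exponentially small. An event is \emph{negligible} if its probability is $\lesssim e^{-M/\eps}$ for every $M$. A union of exponentially many uniformly negligible events is negligible.

Fix a sequence $\kappa_\sigma\to0$. A process is \emph{admissible} for flock $k$ if it solves
\[
dZ_t=b_k(Z_t)\,dt+\Sigma(e_t\,dt+\sigma\,dB_t)
\]
on some filtered probability space, where $e$ is progressively measurable and $|e_t|\le\kappa_\sigma$. A finite family of such processes is admissible if the driving noises together form a Brownian motion of one common filtration.

For given starting points, $\Pu$ and $\Pl$ denote the supremum and the infimum of a probability over all admissible families. The expectations $\overline\EE$ and $\underline\EE$ are defined in the same way. A family remains admissible after conditioning at a stopping time. Bounds on $\Pu$ and $\Pl$ thus apply to conditional probabilities, and they replace the Markov property.

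\subsection{Decoupling and repeated trials}

The members of an admissible family need not be independent. The next lemma shows that they can be handled as if they were. Its proof uses the backward equation that represents drift uncertainty in \cite{CE}.

\begin{lem}\label{lem:prod}
Split an admissible family into disjoint groups. For each group $j$, let $\xi_j\in[0,1]$ be a functional of its paths on $[0,t]$. Then
\[
\prod_j\underline\EE[\xi_j]\le\EE\Big[\prod_j\xi_j\Big]\le\prod_j\overline\EE[\xi_j].
\]
Moreover, suppose that each of $n\ge1$ members is assigned an event, depending on its own path, with $\Pl\ge p$. Then, with probability at least $\frac15\min(1,np)$, at least $\max(1,np/2)$ of these events occur.
\end{lem}

\begin{proof}
View $\xi_j$ as a functional of the paths $w=(w^i)$ that drive the frozen equations of the group. On Wiener space, the equation
\[
\mathcal Y_s=\xi_j+\frac{\kappa_\sigma}\sigma\int_s^t\sum_i|\Xi^i_u|\,du-\int_s^t\Xi_u\cdot dw_u
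\]
has a Lipschitz driver and a bounded terminal value. It therefore has a square-integrable adapted solution \cite{PP}. Under the Girsanov measure that gives $w^i$ the drift $\kappa_\sigma\sigma^{-1}\Xi^i/|\Xi^i|$, with $0/0=0$, the process $\mathcal Y$ is a martingale. This drift is admissible. Hence $0\le\mathcal Y\le1$ and $\mathcal Y_0\le\overline\EE[\xi_j]$.

Now evaluate $\mathcal Y$ and $\Xi$ along $w^i=B^i+\sigma^{-1}\int e^i$, for the given family. This is legitimate by Girsanov's theorem, and it yields
\[
d\mathcal Y=\sigma^{-1}\sum_i\big(\Xi^i\cdot e^i-\kappa_\sigma|\Xi^i|\big)\,du+\Xi\cdot dB.
\]
So each group carries a bounded nonnegative supermartingale, and those of different groups have zero covariation. Their product is a supermartingale, which proves the upper bound. Replacing $\kappa_\sigma$ by $-\kappa_\sigma$ in the equation gives submartingales and the lower bound.

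For the last claim, let $S$ be the number of events that occur. The upper bound gives $\EE(1-\lambda)^S\le e^{-\lambda np}$ for $\lambda\in(0,1]$. Taking $\lambda=1$ gives $\PP\{S=0\}\le e^{-np}$, which settles the case $np\le2$. If $np>2$, taking $\lambda=1-1/e$ gives $\PP\{S<np/2\}\le e^{-(1/2-1/e)np}\le4/5$.
\end{proof}

\begin{lem}\label{lem:trials}
Let $t_1<\dots<t_{n+1}$, $A_i\in\mathcal F_{t_i}$ and $S_i\in\mathcal F_{t_{i+1}}$. Suppose that $\PP(A_i)\ge f$, and that $\PP(S_i\,|\,\mathcal F_{t_i})\ge\beta$ on $A_i$. Then
\[
\PP\Big(\bigcup_iS_i\Big)\ge\frac{n\beta}{1+n\beta}\,f\ge\frac f2\min(1,n\beta).
\]
\end{lem}

\begin{proof}
Let $p$ be the left-hand side. Splitting according to the first $S_i$ that occurs, we get
$p\ge\beta\sum_i\PP(A_i\setminus\bigcup_{j<i}S_j)\ge n\beta(f-p)$.
\end{proof}

\subsection{Estimates over one step}

In the rest of this section the flock is fixed and the index $k$ is dropped.

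\begin{lem}\label{lem:Q}
Let $x$ be a zero of $b$. Then $Q(x,\cdot)$ is finite, continuous and tends to infinity at infinity, and $Q(z,x)\to0$ as $z\to x$. Moreover, $Q(a,z)>0$ for $z\ne a$.
\end{lem}

\begin{proof}
Along a controlled path, $\frac d{dt}\cU\le C-c\,\cU+C\sqrt\cU\,|u|$. This is at most $C|u|^2$ where $\cU$ is large. It gives the growth of $Q(x,\cdot)$, and it confines paths of bounded cost to a compact set.

A path can wait at $x$ for free, so we may assume that it lasts at least one unit of time. To move its endpoint from $z$ to $z'$, add a polynomial of degree at most three to its position on the last unit interval. This changes the control by $O(|z-z'|)$ there, which proves continuity. Polynomial paths also show that $Q$ is finite and that $Q(z,x)=O(|z-x|^2)$. Finally, near $a$, a quadratic Lyapunov function of $Db(a)$ increases at a rate of at most $C|u|^2$.
\end{proof}

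It follows that $\cH$ is continuous and tends to infinity at infinity.

\begin{lem}\label{lem:conf}
Let $U\ge0$ satisfy, up to a stopping time $\zeta$,
\[
dU_t\le(C-cU_t)\,dt+dM_t,\qquad d\langle M\rangle_t\le C\eps U_t\,dt,
\]
where $M$ is a continuous local martingale and $U_0$ is bounded uniformly in $\sigma$. For all $h$ and $M'$ there is $R$ such that
\[
\PP\Big\{\sup_{t\le\zeta\wedge e^{h/\eps}}U_t\ge R\Big\}\lesssim e^{-M'/\eps}.
\]
\end{lem}

\begin{proof}
Let $\lambda=c/C$. The drift of $e^{\lambda U/\eps}$ is at most $\lambda\eps^{-1}e^{\lambda U/\eps}(C-cU/2)\le c\,\eps^{-1}e^{2/\eps}$. Optional stopping gives the claim.
\end{proof}

By $(\mathbf A)$-$(ii)$, the lemma applies to $\cU(Z)$ for admissible $Z$. Thus, from a bounded starting point, it is negligible that $Z$ leaves a ball of diverging radius within an exponential time.

An admissible process is the frozen solution driven by $\sigma B+\int e$, and $\int e\to0$ uniformly on bounded intervals. Schilder's theorem and Gronwall's lemma therefore give the usual finite-time bounds (see \cite[Section 5.6]{DZ}), uniformly in $e$. Namely, fix $t$, a compact set $\mathcal K$ of starting points and a closed set $D$. Then:
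\begin{itemize}
\item $\Pu\{Z\text{ hits }D\text{ before time }t\}\lesssim e^{-Q(\mathcal K,D)/\eps}$, where $Q(\mathcal K,D)$ is the infimum of $Q$ over $\mathcal K\times D$;
\item the process stays within any fixed distance of a controlled path of duration $t$ and cost at most $c$ with $\Pl\gtrsim e^{-c/\eps}$, uniformly over such paths.
\end{itemize}
Fix $\varrho_0>0$ such that the closed ball of radius $\varrho_0$ around $a$ is attracted to $a$ by the flow of $b$.

\begin{lem}\label{lem:step}
There are integers $T=T_\sigma\le1/\eps$, radii $R_\sigma\to\infty$, and radii $\rho_\sigma\to0$ that decay as slowly as we wish, with the following properties. Write $g(y)$ for the closed ball of radius $\rho_\sigma$ around $y$, and $g(L)$ for the union of these balls over $L$. Uniformly in the starting point $z$:
\begin{itemize}
\item[$(a)$] If $|z|\le R_\sigma$, then $\Pl\{Z_T\in g(L)\}\gtrsim1$. If $|z-a|\le\varrho_0$, then $\Pl\{Z_T\in g(a)\}\gtrsim1$.
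\item[$(b)$] If $x\in L$, $z\in g(x)$ and $y\in\sE$, then $\Pl\{Z_T\in g(y)\}\gtrsim e^{-Q(x,y)/\eps}$.
\item[$(c)$] If $x\in L$, $z\in g(x)$, $D$ is closed and $\eta>0$, then
\[
\Pu\{Z\text{ hits }D\text{ before time }e^{\eta/\eps}\}\lesssim e^{-(Q(x,D)-C\eta)/\eps},
\]
where $C$ depends only on the number of zeros of $b$.
\end{itemize}
The same $T$, $R_\sigma$ and $\rho_\sigma$ can be used for all flocks.
\end{lem}

\begin{proof}
$(a)$ and $(b)$. Fix an integer $j$. From any $|z|\le j$, the flow comes close to a zero of $b$ within a bounded time. The path can then be steered to a well at cost at most $1/j$, and it can wait there. If $|z-a|\le\varrho_0$, this well can be taken to be $a$.

Next choose a radius $\rho_j\le1/j$ so small that one can move to a well $x$, from any point within $\rho_j$ of it, at cost $1/j$. From $x$ one can reach the $\rho_j/2$-neighborhood of any $|y|\le j$ at cost $Q(x,y)+1/j$. The time needed is bounded, by compactness and Lemma~\ref{lem:Q}.

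Waiting at wells gives all these paths the same integer duration $T_j$. The finite-time lower bound now yields $(a)$ and $(b)$ for small $\sigma$, with errors $3/j$ in the exponents. It remains to let $j\to\infty$ slowly enough as $\sigma\to0$.

$(c)$. Surround the zeros $w$ of $b$ by disjoint closed balls $\mathbb B_w$ of fixed radius. Take them so small that all the functions $Q(w',\cdot)$ oscillate by at most $\eta$ on each. Then
\[
Q(\mathbb B_w,\mathbb B_{w'})\ge Q(w,w')-2\eta,\qquad Q(\mathbb B_w,D)\ge Q(w,D)-\eta.
\]
Fix $M>Q(x,D)$. By Lemma~\ref{lem:conf}, the process stays in a fixed compact set, up to an event of probability $\lesssim e^{-M/\eps}$. From this set, the flow enters the interior of one of the balls within a bounded time $t_1$. So avoiding the balls during a time $jt_1$ has probability $\lesssim e^{-jc/\eps}$ for some $c>0$. Hence there is a fixed $t_0$ such that, up to another event of probability $\lesssim e^{-M/\eps}$, every time interval of length $t_0$ before $e^{\eta/\eps}$ contains a visit to a ball.

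Suppose that $Z_t\in D$. Take the last visit to $\mathbb B_x$ before $t$, then the next ball visited, then the last visit to that ball, and so on. This gives distinct zeros $w_0=x,\dots,w_p$ and successive legs from $\mathbb B_{w_l}$ to $\mathbb B_{w_{l+1}}$, the last leg going to $D$. Each leg lasts at most $t_0$.

The integer parts $u_l$ of the starting times of the legs can be chosen in at most $(1+e^{\eta/\eps})^{p+1}$ ways. Fix them. Let $\alpha_l$ be the first visit to $\mathbb B_{w_l}$ after both $u_l$ and $\beta_{l-1}$, where $\beta_{-1}=0$. Let $\beta_l$ be the first subsequent visit to the next set. These are stopping times, and $\beta_l-\alpha_l\le t_0+1$ on the event considered. Apply the finite-time upper bound at each $\alpha_l$, and add the costs by the triangle inequality.
\end{proof}

\subsection{Estimates at all time scales}

We now sample the process at the \emph{steps} $Y_n:=Z_{nT}$. We say that it \emph{visits} the well $x$ at step $n$ if $Y_n\in g(x)$. Since $T\le1/\eps$, steps and time units are interchangeable at the exponential scale.

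\begin{prop}\label{prop:scales}
Let $0\le r<|L|$. The following holds uniformly over the starting points in $g(x)$, for $x\in L$.
\begin{itemize}
\item[$(a)$] For all $\eta,h>0$, it is negligible that, before step $e^{h/\eps}$, some $e^{(\theta_r+\eta)/\eps}$ consecutive steps contain no visit to $L_r$.
\item[$(b)$] If $x\ne y\in L_r$, then $\Pu\{\text{the first visit to $L_r$ after step $0$ is to }y\}\lesssim e^{-Q^r(x,y)/\eps}$.
\item[$(c)$] If $x\in L_r$ and $s<\theta_{r+1}$, then $\inf_{0\le n\le e^{s/\eps}}\Pl\{Y_n\in g(x)\}\gtrsim1$.
\item[$(d)$] If $x\neq y\in L_r$, $\theta_r<s<\theta_{r+1}$ and $n=\lceil e^{s/\eps}\rceil$, then $\Pl\{Y_n\in g(y)\}\gtrsim e^{-(Q^r(x,y)-s)/\eps}$.
\end{itemize}
In particular, the conclusion of $(c)$ holds whenever $s<\theta(x)$.
\end{prop}

\begin{proof}
For wells $x,y$ and $s>0$, set
\[
\pi_s(x,y):=\limsup_{\sigma\to0}\Big(-\eps\log\inf_{z\in g(x)}\Pl\{y\text{ is visited by step }e^{s/\eps}\}\Big),\qquad\pi_s^-:=\inf_{s'<s}\pi_{s'}.
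\]
These quantities are nonincreasing in $s$, and $\pi^-_s$ satisfies the triangle inequality. We prove $(a)$--$(d)$ by induction on $r$, together with
\begin{equation}\label{ind}
\pi^-_{\theta_{r+1}}(x,y)\le Q^r(x,y)-\theta_{r+1},\qquad x\ne y\in L_r.
\end{equation}
Throughout, we discard the negligible event that $|Z|$ exceeds $R_\sigma$.

\smallskip\noindent{\bf Step 1: returns to $L_r$.} For $r=0$, Lemma~\ref{lem:step}$(a)$ says that from any $|z|\le R_\sigma$ a well is visited at the next step with $\Pl\gtrsim1$. Repeating the attempt proves $(a)$.

Let $r\ge1$. By \eqref{ind} at rank $r-1$ and the triangle inequality,
\begin{equation}\label{ind2}
\pi^-_{\theta_r}(x,y)\le Q^r(x,y)-\theta_r,\qquad x\ne y\in L_r.
\end{equation}
Also by \eqref{ind}, $\pi^-_{\theta_r}(x_r,y)=0$ for some $y\in L_r$. Combining this with the same fact at the lower ranks, we see that every well $x$ has some $y\in L_r$ with $\pi^-_{\theta_r}(x,y)=0$. Together with Lemma~\ref{lem:step}$(a)$, this shows that for every $\eta>0$ there is $s'\in(0,\theta_r)$ such that
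\begin{equation}\label{force}
\inf_{|z|\le R_\sigma}\Pl\{L_r\text{ is visited by step }n'\}\gtrsim e^{-\eta/\eps},\qquad n':=1+\lceil e^{s'/\eps}\rceil.
\end{equation}
Repeating the attempt, with $\eta/2$ in place of $\eta$, proves $(a)$.

\smallskip\noindent{\bf Step 2: proof of $(b)$.} For $r=0$, the first visit takes place within $e^{\eta/\eps}$ steps, by $(a)$. Apply Lemma~\ref{lem:step}$(c)$ to a small closed ball $D$ around $y$. Then let its radius and $\eta$ tend to zero.

For $r\ge1$, the first visit to $L_{r-1}$ is either to $y$ or to $x_r$. The first case has probability $\lesssim e^{-Q^{r-1}(x,y)/\eps}$. In the second case, $(a)$ shows that one of the next $e^{(\theta_r+\eta)/\eps}$ steps is a visit to $x_r$ after which the next visit to $L_{r-1}$ is to $y$. By a union bound over that step, the second case has probability
\[
\lesssim\exp\big[-\big(Q^{r-1}(x,x_r)+Q^{r-1}(x_r,y)-\theta_r-\eta\big)/\eps\big].
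\]
Since $\eta$ is arbitrary, $(b)$ follows.

\smallskip\noindent{\bf Step 3: proof of $(c)$.} By $(b)$ and a union bound,
\begin{equation}\label{other}
\Pu\{L_r\setminus\{x\}\text{ is visited by step }e^{s/\eps}\}\lesssim e^{-(\theta_{r+1}-s)/\eps}.
\end{equation}
The event is empty if $L_r=\{x\}$. For $r=0$ and $n\ge1$, Lemma~\ref{lem:step}$(a)$ applied at step $n-1$ gives $Y_n\in g(L)$ with probability $\gtrsim1$. Subtracting \eqref{other} proves $(c)$.

For $r\ge1$, take $0<\eta<\theta_{r+1}-s$, and take $s'$ and $n'$ as in \eqref{force}. If $n\le n'$, use $(c)$ at rank $r-1$. If $n>n'$, apply \eqref{force} at step $n-n'$ and subtract \eqref{other}. The well $x$ is then visited between steps $n-n'$ and $n$ with probability $\gtrsim e^{-\eta/\eps}$. Apply $(c)$ at rank $r-1$ from the first such visit. This gives $\Pl\{Y_n\in g(x)\}\gtrsim e^{-\eta/\eps}$, and $\eta$ is arbitrarily small.

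\smallskip\noindent{\bf Step 4: proof of $(d)$ and \eqref{ind}.} If $\theta_{r+1}=\theta_r$, then $(d)$ is void and \eqref{ind} is \eqref{ind2}. Otherwise let $\theta_r<s<\theta_{r+1}$ and $0<s'<s$. Cut $e^{s/\eps}$ steps into windows of $\lceil e^{s'/\eps}\rceil$ steps. By $(c)$, each window starts in $g(x)$ with probability $\gtrsim1$. So Lemma~\ref{lem:trials} gives
\[
\pi_s(x,y)\le\big(\pi_{s'}(x,y)-(s-s')\big)_+.
\]
If $r\ge1$, let $s'\uparrow\theta_r$ and use \eqref{ind2}. If $r=0$, let $s'\downarrow0$ and use Lemma~\ref{lem:step}$(b)$. In both cases $\pi_s(x,y)\le Q^r(x,y)-s$. Letting $s\uparrow\theta_{r+1}$ gives \eqref{ind}. Applying $(c)$ from the first visit to $y$ gives $(d)$.
\end{proof}

\subsection{Every excursion follows a route}

Fix $0<h<\theta(a)$ and $\eta>0$. The \emph{level} of a well $y$ is $\min(\theta(y),h)$. A route is \emph{canonical} if its wells are distinct and each duration $s_l$ is the level of $y_l$. Apart from the endpoint, there are finitely many canonical routes.

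\begin{lem}\label{lem:route}
Let $Z$ be admissible and start in $g(a)$. Outside a negligible event, for each $n\le e^{h/\eps}$ there are a canonical route and steps $u_1<\dots<u_{p+1}\le n$ such that:
\begin{itemize}
\item[$(R_l)$] for $1\le l\le p$, we have $Y_{u_l}\in g(y_{l-1})$ and $n-u_l\le e^{(s_l+\eta)/\eps}$, and the next visit to $L(s_l)$ after $u_l$ is to $y_l$, at a step at most $u_{l+1}$;
\item[$(R_{p+1})$] $Y_{u_{p+1}}\in g(y_p)$ and $n-u_{p+1}\le e^{\eta/\eps}$.
\end{itemize}
\end{lem}

\begin{proof}
We build the route backwards. Let $u_{p+1}$ be the last visit to a well up to step $n$, and let $y_p$ be that well. Then $(R_{p+1})$ follows from Proposition~\ref{prop:scales}$(a)$.

Suppose that $y_l$, of level $s$, is visited at step $u_{l+1}$, and that no well of higher level is visited between $u_{l+1}$ and $n$. Let $w$ be the last step up to $n$ at which a well of level greater than $s$ is visited. It exists if $s<h$, since $a$ has level $h$. If $s=h$, put $w=-1$. Let $v\le u_{l+1}$ be the first visit to $y_l$ after $w$.

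If $v=0$, then $y_l=a$ and we stop. Otherwise, let $u_l$ be the last visit to $L(s)$ before $v$, and let $y_{l-1}$ be the well visited. Then $u_l\ge w$ and $y_{l-1}\neq y_l$. No well of level higher than that of $y_{l-1}$ is visited between $u_l$ and $n$, so the construction can continue.

At each stage, either the level increases, or it stays the same and $v$ decreases. Hence the wells are distinct and the construction ends. For $s<h$, the bound on $n-u_l\le n-w$ is Proposition~\ref{prop:scales}$(a)$. For $s=h$ it is trivial.
\end{proof}

Fix a canonical route, a number $s\in[0,h]$, and a window $I$ of $\lceil e^{s/\eps}\rceil$ consecutive steps. We define an event $E(I,s)$.
\begin{itemize}
\item If $s>0$, it is the event that, for some $n\in I$ and some choice of steps up to $n$, the conditions $(R_l)$ hold for all $l\le p$ with $s_l\ge s$.
\item If $s=0$, then $I=\{n\}$. We require all the conditions $(R_l)$, and also that $Z$ hits a given closed set $D$ during $[nT,(n+1)T]$.
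\end{itemize}
Each step $u_l$ involved ranges over a deterministic set of at most $3e^{(s_l+\eta)/\eps}$ values, where $s_{p+1}:=0$. Once these steps are fixed, the conditions concern successive time intervals. Proposition~\ref{prop:scales}$(b)$ and Lemma~\ref{lem:step}$(c)$ therefore give, uniformly in $I$,
\begin{equation}\label{routebound}
\Pu\big(E(I,s)\big)\lesssim e^{-(\Gamma(s)-C\eta)/\eps}.
\end{equation}
Here $Q(y_p,z)$ is replaced by $Q(y_p,D)$ in $\Gamma(0)$, and $C$ depends only on the number of zeros of $b$.

\begin{cor}\label{cor:home}
Let $h<\theta(a)$ and $\varrho,T_0>0$. There is $c>0$ such that, from $g(a)$ and for small $\sigma$,
\[
\sup_{t\le e^{h/\eps}}\Pu\Big\{\sup_{t\le u\le t+T_0}|Z_u-a|\ge\varrho\Big\}\le e^{-c/\eps}.
\]
\end{cor}

\begin{proof}
Increase $h$ slightly. Apply Lemma~\ref{lem:route} and \eqref{routebound} with $s=0$, $D=\{|z-a|\ge\varrho\}$ and $\eta$ small. It suffices to check that $\Gamma(0)>0$ for every canonical route.

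If $p=0$, this follows from Lemma~\ref{lem:Q}. If $p\ge1$, we claim that $Q^{[s_1]}(a,y_1)>s_1$. Indeed, write $Q^{[s_1]}=Q^r$. Equality would force $Q^r(a,y_1)=\theta_{r+1}=s_1$. Our rule for ties would then give $\theta(a)=s_1\le h$, a contradiction.
\end{proof}

\section{On the cohesion of the flocks}\label{sec:coh}

We return to \eqref{sys}. Each individual solves the frozen equation with the additional drift $\Sigma e^{k,i}_t$, where
\[
e^{k,i}_t:=\sum_l\int\big(K_{kl}(Z^{k,i}_t,z')-K_{kl}(Z^{k,i}_t,a_l)\big)\mu^l_t(dz'),\qquad|e_t^{k,i}|\le C(1+|Z^{k,i}_t|)W_t.
\]
Set
\[
\delta_\sigma:=\max\big(\eps^{1/3},\ (\min_kN_k)^{-1/3},\ W_0^{1/2}\big)\to0,\qquad\zeta:=\inf\{t:W_t\ge\delta_\sigma^{1/4}\}.
\]
Let $\zeta^{k,i}$ be the minimum of $\zeta$ and of the first time at which $|Z^{k,i}|\ge\delta_\sigma^{-1/8}$. Let $\widehat Z^{k,i}$ solve the same equation as $Z^{k,i}$, with $e^{k,i}$ replaced by zero after $\zeta^{k,i}$.

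The processes $\widehat Z^{k,i}$ form an admissible family with $\kappa_\sigma=C\delta_\sigma^{1/8}$, and $\widehat Z^{k,i}=Z^{k,i}$ up to time $\zeta^{k,i}$. In Lemma~\ref{lem:step} we take $\rho_\sigma$ larger than $\delta_\sigma$, and larger than the initial distances of the watched individuals from their homes.

\begin{prop}\label{prop:coh}
If $h<\Theta$, then $\PP\{\zeta\le e^{h/\eps}\}\to0$. With probability tending to one, every watched individual satisfies $Z^{k,i}=\widehat Z^{k,i}$ on $[0,e^{h/\eps}]$.
\end{prop}

\begin{proof}
The second claim follows from the first one and Lemma~\ref{lem:conf}, since there are at most exponentially many watched individuals. We prove the first claim for the particle system, and we write $\delta=\delta_\sigma$.

\smallskip\noindent{\bf Step 1: moments.} Before $\zeta$, the drift $e^{k,i}$ contributes at most $C\delta^{1/4}\cU_k$ to the drift of $\cU_k(Z^{k,i})$. So Lemma~\ref{lem:conf} applies to $U_t=\sum_k\int\cU_k\,d\mu^k_t$. With probability tending to one, the second moments of the $\mu^k_t$ stay below a constant up to time $\zeta\wedge e^{h/\eps}$.

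\smallskip\noindent{\bf Step 2: outliers.} Let $\varrho$ and $T_0$ be constants, to be chosen in Step 3. Cut $[0,e^{h/\eps}]$ into windows of length $T_0$. An individual is an \emph{outlier} for a window if at least one of the following holds:
\begin{itemize}
\item it started at distance more than $\delta$ from home;
\item $\widehat Z^{k,i}$ leaves the ball of radius $\varrho$ around $a_k$ during the window;
\item $|\widehat Z^{k,i}|$ reaches $\delta^{-1/8}$ before the end of the window.
\end{itemize}
The first case concerns a fraction at most $W_0/\delta\le\delta$ of each flock. Any other individual is an outlier with $\Pu\le e^{-c/\eps}$, by Corollary~\ref{cor:home} and Lemma~\ref{lem:conf}. Lemma~\ref{lem:prod} then gives
\[
\PP\{\text{flock $k$ has more than $2\delta N_k$ outliers}\}\le2^{N_k}e^{-c\delta N_k/\eps}.
\]
Next let $\beta^{k,i}$ be the oscillation of $\sigma B^{k,i}$ over the window. These variables are independent, and $\EE\exp(c(\beta^{k,i})^2/\eps)\le2$ for some $c>0$. So their average over flock $k$ exceeds $\delta$ with probability at most $2^{N_k}e^{-c\delta^2N_k/\eps}$.

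Both events are negligible, because $\delta^2/\eps\to\infty$ and $\delta^2N_k\to\infty$. We discard them in all the windows.

\smallskip\noindent{\bf Step 3: contraction.} Consider a window $[t_0,t_0+T_0]$, and times before $\zeta$. Put $\xi^{k,i}=0$ for the outliers and $\xi^{k,i}=Z^{k,i}-a_k$ for the other individuals. Let $\bar\xi^k$ be the average over flock $k$, and let $\|\xi\|:=\sum_kN_k^{-1}\sum_i|\xi^{k,i}|$. By Steps 1 and 2 and the Cauchy--Schwarz inequality,
\[
\big|W_t-\|\xi_t\|\big|\le C\sqrt\delta.
\]

Define $(\mathcal A\xi)^{k,i}:=A_k\xi^{k,i}+\sum_l\Lambda_{kl}\bar\xi^l$. Under $e^{t\mathcal A}$, the averages evolve by the block matrix of $(\mathbf A)$-$(iv)$, and the deviations $\xi^{k,i}-\bar\xi^k$ evolve by $A_k$. Hence $\|e^{t\mathcal A}\|\le C_0e^{-c_0t}$, with constants that do not depend on the $N_k$.

Expanding $b_k$ and $K_{kl}$ to first order at the homes gives
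\[
d\xi_t=(\mathcal A\xi_t+\mathcal R_t)\,dt+d\mathcal N_t,\qquad\|\mathcal R_t\|\le\omega(\varrho)\|\xi_t\|+C\sqrt\delta,\qquad\|\mathcal N_t-\mathcal N_{t_0}\|\le m\delta,
\]
where $\omega(\varrho)\to0$ as $\varrho\to0$. Here $\mathcal N$ collects the noises of the individuals that are not outliers. On the outliers, $\mathcal R=-\sum_l\Lambda_{kl}\bar\xi^l$, which contributes $O(\delta)$ to the norm.

Choose $\varrho$ with $C_0\,\omega(\varrho)\le c_0/2$, and choose $T_0$ with $C_0e^{-c_0T_0/2}\le1/2$. Use Duhamel's formula, integrate the noise term by parts, and apply Gronwall's lemma. This yields
\[
W_t\le C_0e^{-c_0(t-t_0)/2}\,W_{t_0}+C\sqrt\delta,\qquad t_0\le t\le(t_0+T_0)\wedge\zeta.
\]
Iterating over the windows gives $W_t\le C\sqrt\delta<\delta^{1/4}$ up to time $\zeta\wedge e^{h/\eps}$. Since $W$ is continuous, $\zeta>e^{h/\eps}$.

\smallskip
In the McKean--Vlasov system, $\zeta$ is deterministic, and averages over a flock become expectations for its reference member. Step 1 is then Gronwall's lemma for $\EE\,\cU_k(Z^{k,0}_t)$. In Step 2, the probability of being an outlier is at most $\delta+e^{-c/\eps}\le2\delta$, and $\EE\beta^{k,0}\le C\sigma\le\delta$. Step 3 is unchanged, with $\|\xi\|=\sum_k\EE|\xi^{k,0}|$.
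\end{proof}

This proves Theorem~\ref{thm:1}$(a)$.

\section{On the first contact of the flocks}\label{sec:contact}

By Proposition~\ref{prop:coh}, it suffices to prove parts $(b)$ and $(c)$ for an admissible family with $n_k$ members of flock $k$, all starting in $g(a_k)$.

\begin{proof}[Proof of Theorem~\ref{thm:1}$(b)$]
Let $0<h<\min(\cH(D),\Theta)$, and let $\eta>0$ be small. By Lemma~\ref{lem:conf}, with probability tending to one, all the watched individuals stay in a fixed compact set $\mathcal K$ up to time $e^{h/\eps}$. Cover $D\cap\mathcal K^m$ by finitely many products $D_1\times\dots\times D_m$ of closed balls, centered at points $(z_1,\dots,z_m)\in D$. Take the balls so small that $Q_k(x,D_k)\ge Q_k(x,z_k)-\eta$ for all wells $x$.

Suppose that a contact occurs in one of these products, between steps $n$ and $n+1$. Lemma~\ref{lem:route} attaches a canonical route to each of the $m$ individuals involved. There are finitely many choices for the product and the routes, so we may fix them.

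Seen as routes to $z_1,\dots,z_m$, they have value at least $\cH(D)$. Hence there is $s\in[0,h]$ such that
\[
s+\sum_{k\in S}(\Gamma_k(s)-\nu_k)\ge\cH(D),\qquad S:=\{k:\Gamma_k(s)>\nu_k\}.
\]
Cut the first $e^{h/\eps}$ steps into windows of $\lceil e^{s/\eps}\rceil$ steps. In the window $I$ that contains $n$, each flock $k\in S$ has a watched member for which $E(I,s)$ occurs. Take a union bound over the window and over these members, and use Lemma~\ref{lem:prod} and \eqref{routebound}. The probability is
\[
\lesssim\exp\Big[\frac1\eps\Big(h-s+\sum_{k\in S}\big(\nu_k-\Gamma_k(s)\big)+C\eta\Big)\Big]\le e^{(h-\cH(D)+C\eta)/\eps}.
\]
This tends to zero if $\eta$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}$(c)$]
It suffices to show that $\PP\{\tau_O\le e^{h'/\eps}\}\to1$ whenever $\cH(O)<h'<\Theta$. Fix $h\in(\cH(O),h')$. Choose $(z_1,\dots,z_m)\in O$ and routes to these points whose value is less than $h$.

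\smallskip\noindent{\bf Step 1: ordering the moves.} Decreasing a duration slightly does not change $Q^{[s]}$. We may thus assume that all the durations are distinct and differ from every lifetime, the value being still less than $h$. List the durations of all the routes as $s^1>\dots>s^J$, and put $s^0=h$ and $s^{J+1}=0$. Set
\[
G_j:=\sum_k\big(\Gamma_k(s^j)-\nu_k\big)_+.
\]
Then $G_0=0$, and $s^j+G_j<h$ for $j\ge1$. For $j\le J$, let $y^j_k$ be the well reached by the $k$-th route after its moves of duration at least $s^j$. Its lifetime is greater than $s^j$. Put $y_k^{J+1}=z_k$.

A \emph{$j$-configuration} is one in which each flock $k$ has at least $n_k'$ watched members in $g(y^j_k)$. Here $n'_k\ge1$ are given deterministic sequences with $\eps\log n'_k\to(\nu_k-\Gamma_k(s^j))_+$. The sequences may change from one occurrence to the next.

\smallskip\noindent{\bf Step 2: moving a configuration.} Start from a $j$-configuration, with $j\le J$. Suppose that, after a prescribed number of steps, each of the $n'_k$ members lies in a prescribed ball with $\Pl\gtrsim e^{-c_k/\eps}$. Apply the last claim of Lemma~\ref{lem:prod} within each flock, and its lower bound across the flocks. With probability
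\[
\gtrsim\exp\Big[-\frac1\eps\sum_k\Big(\big(\Gamma_k(s^j)+c_k-\nu_k\big)_+-\big(\Gamma_k(s^j)-\nu_k\big)_+\Big)\Big],
\]
each flock then has at least $n''_k\ge1$ members in its ball, where $\eps\log n_k''\to(\nu_k-\Gamma_k(s^j)-c_k)_+$. This has two consequences.
\begin{itemize}
\item[$(i)$] At any given step $n\le e^{s^j/\eps}$, we are again in a $j$-configuration with probability $\gtrsim1$, uniformly in $n$. This uses Proposition~\ref{prop:scales}$(c)$, with $c_k=0$.
\item[$(ii)$] At step $\lceil e^{s^{j+1}/\eps}\rceil$, we are in a $(j+1)$-configuration with probability $\gtrsim e^{-(G_{j+1}-G_j)/\eps}$. For $j<J$, use Proposition~\ref{prop:scales}$(d)$ for the flock that moves and Proposition~\ref{prop:scales}$(c)$ for the others. For $j=J$, use Lemma~\ref{lem:step}$(b)$.
\end{itemize}

\smallskip\noindent{\bf Step 3: from short scales to long ones.} We claim that, from any $j$-configuration, a contact in $O$ occurs within $e^{s^j/\eps}$ steps with probability $\gtrsim e^{-w_j/\eps}$, where
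\[
w_j:=\max_{i\ge j}(s^i+G_i)-(s^j+G_j).
\]
For $j=J+1$ the contact is immediate, since $\prod_kg(z_k)\subset O$ for small $\sigma$.

Assume the claim for $j+1$. Cut $e^{s^j/\eps}$ steps into windows of $2\lceil e^{s^{j+1}/\eps}\rceil$ steps. By $(i)$, each window starts in a $j$-configuration with probability $\gtrsim1$. In that case, $(ii)$ and the induction hypothesis show that it contains a contact with conditional probability $\gtrsim e^{-(G_{j+1}-G_j+w_{j+1})/\eps}$. Lemma~\ref{lem:trials} gives the claim for $j$, because
\[
\big(G_{j+1}-G_j+w_{j+1}-(s^j-s^{j+1})\big)_+=w_j.
\]
By Step 1, $w_0=0$. So, from a $0$-configuration, a contact occurs within $e^{h/\eps}$ steps with probability $\gtrsim1$.

\smallskip\noindent{\bf Step 4: conclusion.} Cut $[0,e^{h'/\eps}]$ into windows of $1+\lceil e^{h/\eps}\rceil$ steps. There are exponentially many of them. Consider the event that, at the start of a given window, at least half of the watched members of each flock are within $\varrho_0$ of home. By Corollary~\ref{cor:home} and Markov's inequality, it has probability $1-o(1)$, uniformly over the windows.

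On this event, Lemmas~\ref{lem:step}$(a)$ and \ref{lem:prod} produce a $0$-configuration at the next step with conditional probability $\gtrsim1$. By Step 3, the window then contains a contact with conditional probability $\gtrsim1$. Lemma~\ref{lem:trials}, with $f\to1$ and $n\beta\to\infty$, ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
By continuity, $\cH$ has the same infimum on $\cC$ and on its interior. The estimate of $\tau_\cC$ thus follows from Theorem~\ref{thm:1}$(b)$ and $(c)$.

Let $D$ be the set of points of $\cC$ at distance at least $\delta$ from the minimizers. Since $\cH$ is continuous and tends to infinity at infinity, $\cH(D)>\cH(\cC)$. Take $h$ strictly between $\cH(\cC)$ and $\min(\cH(D),\Theta)$. Then $\tau_\cC\le e^{h/\eps}<\tau_D$ with probability tending to one.
\end{proof}

\section{Cucker--Smale flocks and the one-dimensional case}\label{sec:ex}

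\subsection{The assumptions for Cucker--Smale flocks}

In \eqref{CS}, let $\gamma>0$ and let $V_k$ be of class $C^2$. Let $F$ be even and of class $C^2$, with bounded Hessian. Let $\psi\ge0$ be of class $C^1$ and bounded, with bounded gradient. Let $\lambda_k$ be a critical point of $V_k$ at which $\nabla^2V_k(\lambda_k)$ and $\nabla^2V_k(\lambda_k)+\nabla^2F(0)$ are positive definite. Put $a_k=(\lambda_k,0)$ and
\[
\Psi_k(q):=V_k(q)+F(q-\lambda_k)-V_k(\lambda_k)-F(0),\qquad\mathcal E_k:=\Psi_k(q)+\tfrac12|v|^2,\qquad\gamma_k(q):=\gamma+\psi(q-\lambda_k).
\]
Suppose that $\Psi_k$ has finitely many critical points, that $\Psi_k\ge c|q|^2-C$, and that $q\cdot\nabla\Psi_k\ge c\Psi_k-C$.

The frozen dynamics is $\dot q=v$, $\dot v=-\nabla\Psi_k(q)-\gamma_k(q)v$. Assumption $(\mathbf A)$-$(i)$ is immediate. Assumption $(\mathbf A)$-$(ii)$ holds with $\cU_k=\mathcal E_k+\beta\,q\cdot v+C$ for small $\beta>0$. Assumption $(\mathbf A)$-$(iii)$ is LaSalle's principle for $\mathcal E_k$. The matrices in $(\mathbf A)$-$(iv)$ are those of damped oscillators whose stiffnesses are the two positive definite matrices above. So our theorems apply, for flocks started as in $(\mathbf A)$-$(v)$.

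They also apply to the self-stabilizing diffusions $dq=-(\nabla V_k+\nabla F*\mu_t^k)(q)\,dt+\sigma\,dB$, with $\cU_k=1+|q|^2$.

Along a controlled path, $\dot{\mathcal E}_k\le|u|^2/(4\gamma_k)$. The time reversal of a relaxing trajectory has control $u=2\gamma_kv$ and cost $\int\gamma_k\,d\mathcal E_k$. Hence, if $\lambda_k$ is the only critical point of $\Psi_k$,
\begin{equation}\label{CSbounds}
(\gamma+\inf\psi)\,\mathcal E_k\le Q_k(a_k,\cdot)\le(\gamma+\sup\psi)\,\mathcal E_k.
\end{equation}

If $\psi$ is constant, or for the first-order model, time reversal shows that $Q(x,y)-Q(y,x)$ is a positive multiple of $\Psi_k(y)-\Psi_k(x)$ for all wells $x,y$. This identity passes from $Q^{r-1}$ to $Q^r$. So a well can be removed only if some remaining well is at least as low. Consequently, $\Theta=\infty$ when each $\lambda_k$ is the unique global minimizer of $\Psi_k$.

\subsection{Phase transitions in the population size}

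Take $m=2$ and $\nu_1=\nu_2=\nu$. Let $\psi$ be constant and let the potentials be quadratic, so that \eqref{CSbounds} gives
\[
Q_k(a_k,(q,0))=c_k|q-\lambda_k|^2,\qquad c_1\ge c_2>0.
\]
Put $\ell=|\lambda_1-\lambda_2|$ and
\[
\nu'=\frac{c_1c_2^2\,\ell^2}{(c_1+c_2)^2},\qquad\nu''=\frac{\ell^2}{(c_1^{-1/2}+c_2^{-1/2})^2}.
\]
Minimizing the convex function of Remark~\ref{rem:one} along the segment $[\lambda_1,\lambda_2]$ gives
\[
\cH(\cC_0)=\begin{cases}\dfrac{c_1c_2}{c_1+c_2}\,\ell^2-2\nu,&0\le\nu\le\nu',\\[2mm]
c_2\big(\ell-\sqrt{\nu/c_1}\big)^2-\nu,&\nu'\le\nu\le\nu'',\\[1mm]
0,&\nu\ge\nu''.\end{cases}
\]
In the first phase, two rare excursions meet at a point that does not depend on $\nu$. In the second phase, the contact takes place on the edge of the first flock, at distance $\sqrt{\nu/c_1}$ from its home. In the third phase, the flocks touch in subexponential time.

\subsection{The double well without synchronization}

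Take the first-order model with $d=1$, $V(q)=q^4/4-q^2/2$ and $F(q)=\alpha q^2/2$. Let the homes be $-1$ and $1$, and let $\nu_1=\nu_2=\nu$. With $\cC=\{q_1\ge q_2\}$, the time $\tau_\cC$ is the first exact collision. Since this collision takes place on the diagonal, it suffices to minimize $\cH$ there. We have
\[
\Psi_1(q)=\Psi_2(-q)=(q+1)^2\Big(\frac{(q-1)^2}4+\frac\alpha2\Big).
\]
So $\Theta=\infty$ for every $\alpha>0$, whereas synchronization requires $\alpha>1$. Theorem~\ref{thm:1} thus gives the exponent for all $\alpha>0$ and all $\nu\ge0$.

For $\alpha<1/4$, the potential $\Psi_1$ has a barrier of height $\Delta=\Psi_1(q_-)$ and a secondary well at $q_+$, where $q_\pm=(1\pm\sqrt{1-4\alpha})/2$. The lifetime of $q_+$ is $\Delta-\Psi_1(q_+)$. Suppose that $\Psi_1(q_+)+\Psi_2(q_+)\le\Delta$, which holds for small $\alpha$. Then
\[
\cH(\cC)=\Delta-\nu\qquad\text{for }0\le\nu\le\Psi_2(q_-).
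\]

To prove the lower bound, note first that the value is at least $\Delta-\nu$ if one of the routes has $p\ge1$, or if the meeting point satisfies $|q|\ge q_-$. For $|q|\le q_-$, we have
\[
\Psi_1(q)+\Psi_2(q)=\tfrac12(q^2-1)^2+\alpha(q^2+1)\ge\Delta+\Psi_2(q_-),
\]
so the value is at least $\Delta+\Psi_2(q_-)-2\nu\ge\Delta-\nu$.

For the upper bound, let the flocks meet at $q_+$. If $\nu\ge\Psi_2(q_+)$, the direct routes have value $\Delta-\nu$. If $\nu<\Psi_2(q_+)$, let the first route wait at $q_+$ for its full lifetime. Since $\Psi_2(q_+)\le\Psi_1(q_+)$, the value is then
\[
\max\big\{\Delta-\nu,\ \Psi_1(q_+)+\Psi_2(q_+)-2\nu\big\}=\Delta-\nu.
\]
In this last case, routes without waiting have a strictly larger value. The first contact is made by a straggler that has crossed the barrier and waits until a member of the other flock reaches it.

\end{document}
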